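\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Fourier bases and radial eigenfunctions of the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Iosevich, Katz and Pedersen that a ball in $\R^d$, $d\ge2$, has no orthogonal basis of exponentials. If it had one, Green's formula would force the spherical average of a non-constant exponential to be a finite sum of exponentials, which is impossible.
\end{abstract}

\maketitle

\section*{Introduction and statement of results}

\subsection*{Fourier bases}
For $\lambda\in\R^d$ write $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$, and for $\Lambda\subset\R^d$ write $E_\Lambda=\{e_\lambda:\lambda\in\Lambda\}$. Suppose that $D\subset\R^d$ has Lebesgue measure $0<|D|<\infty$. If $E_\Lambda$ is an orthogonal basis of $L^2(D)$, then $D$ is called a \emph{spectral set} and $\Lambda$ a \emph{spectrum}.

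Fuglede \cite{Fug1} conjectured that the spectral sets are exactly the sets that tile $\R^d$ by translations. This is false in general \cite{Tao} and true for convex bodies \cite{LeMa}. One of the first test cases was the unit ball $B_d=\{x\in\R^d:|x|\le1\}$. Fuglede outlined an argument for the disk, and Iosevich, Katz and Pedersen \cite{IKP} settled all dimensions. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}
If $d\ge2$, then no affine image of $B_d$ is a spectral set.
\end{theorem}

Fuglede \cite{Fug1} showed that the ball would be spectral if the distributional derivatives $-i\,\partial/\partial x_j$ on its interior had self-adjoint restrictions generating commuting unitary groups. So, as noted in \cite{IKP}, Theorem 1 has the following consequence.

\begin{corollary}
For $d\ge2$, the operators $-i\,\partial/\partial x_1,\dots,-i\,\partial/\partial x_d$ in $L^2(B_d)$ have no self-adjoint restrictions that commute in this sense.
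\end{corollary}

The proof of Theorem 1 rests on the spherical averages
\[
u_r(x)=\int_{S^{d-1}}e_{r\omega}(x)\,d\sigma(\omega),\qquad r\ge0,
\]
where $\sigma$ is surface measure on the unit sphere, normalized to have mass one. The plan is to expand a single $u_r$ in the supposed basis. We may assume that the spectrum contains $0$, and we take $r$ to be the length of any other frequency in it. It turns out that only the finitely many frequencies of length $r$ appear in the expansion. But an average over a whole sphere of frequencies is not a finite sum of exponentials.

The interval $B_1=[-1,1]$, with its spectrum $\frac12\mathbb Z$, makes a useful comparison. There the sphere has only two points, and the expansion is the true identity $\cos 2\pi rx=\frac12(e_r(x)+e_{-r}(x))$.

\begin{remark}
Both ingredients are classical. The orthogonality relation between the $u_r$ proved below is, in polar coordinates, Lommel's relation for Bessel functions, which underlies Dini series \cite[\S5.11 and Ch.~XVIII]{Wat}. Lemma 1 uses a non-negative polynomial vanishing on a finite set, the usual device for limiting the degree of a quadrature formula or a spherical design; compare \cite{DGS}. Only their application to Theorem 1 is, as far as we know, new.
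\end{remark}

Several other proofs are known. The one in \cite{IKP} combines a density theorem for spectra, a count of the zeros of a Bessel function, and a non-trivial bound in Erd\H os's distinct distance problem. Those in \cite{Fug2}, \cite{IKT}, \cite{IoRu} and \cite{Kol1} depend on the asymptotic location of the zeros of $\widehat\chi_{B_d}$, followed by a geometric or combinatorial argument; see the survey \cite{Kol3}. For $d=2$, Kolountzakis \cite[\S3.4]{Kol2} uses the density of a spectrum, the numerical value of the first zero, and Thue's theorem on circle packings. Lev and Matolcsi \cite{LeMa} construct a weak tiling from a limit of averaged autocorrelations of the spectrum.

The closest earlier argument, in that it also avoids zeros and densities and averages over directions, is due to Kozma, Nitzan and Olevskii \cite{KNO}. They bound from below the Riesz constant of a hypothetical basis on the disk. To do so they extend the expansion of a concentrated function beyond the disk and estimate its energy on thin crescents. Recently Wan \cite{Wan}, building on that argument, and Ortega-Cerd\`a \cite{Ort}, using invariant measures, have excluded even Riesz bases of exponentials on balls.

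Most of these works prove more than Theorem 1, and we do not recover their stronger conclusions. For Theorem 1 itself, the proof below needs only Green's formula and the expansion of one smooth function in an orthogonal basis. It uses no information about the location of zeros, no density theorem, no combinatorial or geometric estimate, and no limiting construction. It depends on none of the references.

\section*{Orthogonality}

Inner products and norms are those of $L^2(B_d)$. Directly from its definition, $u_r$ is smooth, radial and real-valued (replace $\omega$ by $-\omega$), and
\[
u_r(0)=1,\qquad \Delta u_r=-4\pi^2r^2u_r.
\]
If $f\in L^2(B_d)$ is radial, an orthogonal change of variables shows that $\langle f,e_\lambda\rangle$ depends only on $|\lambda|$. Averaging over all frequencies of that length gives
\begin{equation}
\langle f,e_\lambda\rangle=\langle f,u_{|\lambda|}\rangle. \tag{$*$}
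\end{equation}

\begin{proposition}
Suppose that $E_\Lambda$ is orthogonal in $L^2(B_d)$ and that $0\in\Lambda$. Let $\lambda\in\Lambda$ and $r=|\lambda|$. Then for every $\mu\in\Lambda$,
\[
\langle u_r,e_\mu\rangle=
\begin{cases}
\|u_r\|^2 & \text{if } |\mu|=r,\\
0 & \text{if } |\mu|\ne r.
\end{cases}
\]
\end{proposition}

\begin{proof}
Since $u_r$ is radial, its normal derivative $\partial_nu_r$ is constant on $\partial B_d$. The constant is zero, because the divergence theorem and $(*)$ with $f=e_0=1$ give
\[
\int_{\partial B_d}\partial_nu_r=\int_{B_d}\Delta u_r
=-4\pi^2r^2\langle e_0,u_r\rangle
=-4\pi^2|\lambda|^2\langle e_0,e_\lambda\rangle=0.
\]
The last equality is trivial if $\lambda=0$, and is orthogonality otherwise. In the same way $\partial_nu_s=0$ on $\partial B_d$, where $s=|\mu|$. Green's formula therefore has no boundary term, and
\[
4\pi^2(s^2-r^2)\langle u_r,u_s\rangle
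=\int_{B_d}(u_s\Delta u_r-u_r\Delta u_s)=0.
\]
By $(*)$ we have $\langle u_r,e_\mu\rangle=\langle u_r,u_s\rangle$, and both cases follow.
\end{proof}

\section*{Proof of Theorem 1}

The hypothesis $d\ge2$ enters only through the next observation.

\begin{lemma}
If $d\ge2$ and $r>0$, then $u_r$ is not equal in $L^2(B_d)$ to a finite linear combination of exponentials.
\end{lemma}

\begin{proof}
Suppose that $u_r=\sum_{\mu\in F}c_\mu e_\mu$ with $F\subset\R^d$ finite. By continuity this holds at every point of $B_d$. Let
\[
P(\xi)=\prod_{\mu\in F}|\xi-\mu|^2 .
\]
This is a polynomial, and the differential operator $P(\frac1{2\pi i}\nabla)$ multiplies $e_\xi$ by $P(\xi)$. Apply the operator to both sides and set $x=0$:
\[
\int_{S^{d-1}}P(r\omega)\,d\sigma(\omega)=\sum_{\mu\in F}c_\mu P(\mu)=0 .
\]
But the integrand is positive outside a finite set, and finite sets have $\sigma$-measure zero when $d\ge2$. This is a contradiction.
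\end{proof}

We can now prove the theorem. A singular affine image of $B_d$ has measure zero. If $A$ is invertible and $\Lambda$ is a spectrum for $AB_d+b$, then $A^T\Lambda$ is a spectrum for $B_d$, because $e_\lambda(Ax+b)=e_\lambda(b)\,e_{A^T\lambda}(x)$. So it is enough to treat $B_d$.

Suppose that $E_\Lambda$ is an orthogonal basis of $L^2(B_d)$. Dividing all its elements by one of them, we may assume that $0\in\Lambda$. Choose any other $\lambda\in\Lambda$, and put
\[
r=|\lambda|>0,\qquad F=\{\mu\in\Lambda:|\mu|=r\}.
\]
Since $\|e_\mu\|^2=|B_d|$, Proposition 1 says that the expansion of $u_r$ in this basis is
\begin{equation}
u_r=\frac{\|u_r\|^2}{|B_d|}\sum_{\mu\in F}e_\mu . \tag{$**$}
\end{equation}
The coefficients in $(**)$ are square-summable, and they all equal the same positive number. Hence $F$ is finite, and $(**)$ contradicts Lemma 1. \qed

\end{document}
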